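\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{refthm}{Theorem}
\renewcommand{\therefthm}{\Alph{refthm}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Rs}{\mathcal{R}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\DR}{\mathrm{DR}}
\DeclareMathOperator{\supp}{supp}

\title{Restriction of Derivatives of the Fourier Transform\\ Beyond the $L^2$ Range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose the Fourier transform of $f\in L^p(\R^n)$ vanishes on a curved hypersurface $\Sigma$. We ask how many of its transverse derivatives can be restricted to $\Sigma$ as functions. The known answers come from $L^2$ methods and are of Stein--Tomas type. We prove their counterpart in the range of Stein's restriction conjecture. If $\Sigma$ is positively curved and $\widehat f$ vanishes on it to order $k-1$, where $k\ge1$, then $\nabla^k\widehat f$ restricts to $L^q(\Sigma)$, $q\le 2$, whenever $p<\frac{2n}{n+1+4k}$ and $\frac{n-1}q>\frac{n+1}{p'}+2k$. The second condition is sharp up to equality, and the first is nearly sharp on the paraboloid. The result extends to fractional orders. On the saddle in $\R^3$ we determine the critical order exactly: it is $\frac3{2p}-1$ for $1\le p<\frac43$.
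\end{abstract}
2020 Mathematics Subject Classification. 42B10; 42B20.

\section{Introduction}
\subsection{The derivative restriction problem}
Let $\Sigma\subset\R^n$, $n\ge2$, be the graph of a smooth function $h$ with invertible Hessian, and let $\phi$ be a smooth compactly supported cutoff on $\Sigma$. Two exponents govern the restriction of Fourier transforms to $\Sigma$:
\[
\kappa_p=\frac{n+1}p-\frac{n+3}2,\qquad \sigma_p=\frac np-\frac{n+1}2=\kappa_p+\frac1{p'}.
\]
The Stein--Tomas theorem gives a restriction to $L^2$ when $\kappa_p\ge0$. Stein's conjecture asks for a restriction to $L^q$ when $\sigma_p>0$ and $\frac{n-1}q\ge\frac{n+1}{p'}$. Proofs for the sphere have recently been announced; see \cite{OAI} for $n=3$, and \cite{Chung} and its references for all dimensions. We will not use them.

The corresponding inequality for a derivative of $\widehat f$ is false, as one sees by translating $f$. It can become true if $\widehat f$ vanishes on $\Sigma$, a condition that arises in the study of the Helmholtz equation \cite{G}. Goldberg and Stolyarov found the analogue of the Stein--Tomas theorem.

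\begin{refthm}[\cite{GS}]\label{A}
Let $k\ge1$. The bound $\|\phi\nabla^k\widehat f\|_{L^2(\Sigma)}\lesssim\|f\|_p$ holds for all Schwartz $f$ whose Fourier transform vanishes on $\Sigma$ to order $k-1$ if and only if $2k\le\kappa_p$, that is, $p\le\frac{2n+2}{n+3+4k}$.
\end{refthm}

Goldberg and Lau treated fractional derivatives and smooth nonzero traces.

\begin{refthm}[\cite{GL}, Theorem 1]\label{B}
If $p>1$, $0<\beta\le1$, $2\beta\le\kappa_p$ and $\ell\ge\frac{\kappa_p\beta}{\kappa_p-\beta}$, then
\[
\|\phi(-\Delta_{\xi_n})^{\beta/2}\widehat f\|_{L^2(\Sigma)}\lesssim\|f\|_p+\|\phi\widehat f\|_{H^\ell(\Sigma)}.
\]
\end{refthm}

For orders above $\kappa_p/2$, these papers obtain traces only in Sobolev spaces of negative order. Other $L^q$ norms are explicitly left aside in \cite{GS}. This leaves the analogue of Stein's problem.

\begin{description}
\item[Question] If $f\in L^p(\R^n)$ and $\widehat f$ vanishes on $\Sigma$, how many transverse derivatives of $\widehat f$ have traces that are functions, and to which $L^q(\Sigma)$ do they belong?
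\end{description}

\subsection{Results and outline}
Our first theorem replaces $\kappa_p$ by $\sigma_p$ in Theorem \ref{A}. Formally setting $k=0$ in \eqref{range} gives the interior of Stein's range.

\begin{theorem}\label{T1}
Suppose the Hessian of $h$ is definite. Let $k\ge1$, $p\ge1$ and $1\le q\le2$ satisfy
\begin{equation}\label{range}
p<\frac{2n}{n+1+4k},\qquad \frac{n-1}q>\frac{n+1}{p'}+2k.
\end{equation}
Then $\|\phi\nabla^k\widehat f\|_{L^q(\Sigma)}\lesssim\|f\|_p$ for every Schwartz $f$ whose Fourier transform vanishes on $\Sigma$ to order $k-1$.
\end{theorem}

By a partition of unity the same holds on the sphere. For real $\beta>0$, let $D^\beta$ be $\partial_{\xi_n}^\beta$ if $\beta$ is an integer and $(-\Delta_{\xi_n})^{\beta/2}$ otherwise. We say that $\DR(\beta,p,q)$ holds if, for each $\phi$,
\[
\|\phi D^\beta\widehat f\|_{L^q(\Sigma)}\lesssim\|f\|_p
\]
for all Schwartz $f$ such that $\partial_{\xi_n}^j\widehat f=0$ on $\Sigma$ for the integers $0\le j<\beta$.

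\begin{theorem}\label{T2}
Suppose the Hessian of $h$ is definite, $1\le q\le2$, and $\kappa_p>2\lceil\beta\rceil-2$. Then $\DR(\beta,p,q)$ holds if
\[
2\beta<\min\Big\{\sigma_p,\ \frac{n-1}q-\frac{n+1}{p'}\Big\}.
\]
\end{theorem}

On the saddle, the order $\sigma_p/2$ is the exact threshold.

\begin{theorem}\label{T3}
Let $n=3$, $h=\xi_1\xi_2$ and $1\le p<\frac43$. If $0<\beta<\frac{\sigma_p}2=\frac3{2p}-1$, then $\DR(\beta,p,q)$ holds with $\frac1q=\frac32-\frac1p$. If $\frac{\sigma_p}2<\beta\le1$, then even $\DR(\beta,p,1)$ fails.
\end{theorem}

As in Theorem \ref{B}, smoothness of the trace can replace vanishing. We have not optimized the value of $\ell$.

\begin{corollary}\label{C1}
Let $\beta\le1$ and $(\beta,p,q)$ be in the positive range of Theorem \ref{T2} or \ref{T3}. If $\ell>(n-1)(\frac1p-\frac12)$, then every Schwartz $f$ satisfies
$\|\phi D^\beta\widehat f\|_{L^q(\Sigma)}\lesssim\|f\|_p+\|\phi\widehat f\|_{H^\ell(\Sigma)}$.
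\end{corollary}

The next theorem collects necessary conditions.

\begin{theorem}\label{T4}
Suppose $\DR(\beta,p,q)$ holds, with $1\le p\le 2$ and $q\ge1$.
\begin{enumerate}
\item For every $h$, we have $2\beta\le\frac{n-1}q-\frac{n+1}{p'}$.
\item If $n$ is odd, $h=\xi_1\xi_2+\dots+\xi_{n-2}\xi_{n-1}$ and $\beta\le1$, then $2\beta\le\sigma_p$.
\item If $h=|\xi|^2/2$, then $2\beta\le\sigma_p+\frac1{p'}$.
\item If $h=|\xi|^2/2$, $\beta\le1$ and $\kappa_p\ge0$, then $2\beta\le\frac{4\sigma_p^2}{4\sigma_p-1/p'}$.
\end{enumerate}
\end{theorem}

\begin{remark}
The sufficient and necessary conditions compare as follows.
\begin{itemize}
\item The condition on $q$ in Theorems \ref{T1} and \ref{T2} is sharp, apart from equality.
\item In odd dimensions, for $\beta\le1$, no theorem covering all signatures can go past $2\beta=\sigma_p$.
\item On the elliptic paraboloid a gap remains, and we do not close it. For the gradient, $\sigma_p>2$ is sufficient, while $\sigma_p\ge1+\sqrt{1-1/(2p')}>1.86$ is necessary. For instance, if $n=7$, Theorem \ref{A} stops at $p=8/7\approx1.143$, Theorem \ref{T1} reaches $p<7/6\approx1.167$, and the estimate is false for $p\ge1.175$.
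\end{itemize}
\end{remark}

The positive results come from a bilinear estimate that involves no vanishing condition. Write $\Rs f(\xi)=\widehat f(\xi,h(\xi))$, and let $P_\rho$ be convolution on $\R^{n-1}$ with $\rho^{(n-1)/2}e^{-\pi\rho|\xi|^2}$. Suppose $\kappa_p>0$. We call $(q,\gamma)$ \emph{admissible} in two cases:
\begin{enumerate}
\item[(i)] the Hessian is definite, $\frac12\le\frac1q\le\frac12+\frac1{(n-1)p'}$ and $\gamma=\frac{n-1}q-\frac{n+1}{p'}$;
\item[(ii)] $n=3$, $h=\xi_1\xi_2$, $\frac1q=\frac32-\frac1p$ and $\gamma=\sigma_p$.
\end{enumerate}
In both cases $p\le q\le2$. At the smallest $q$ allowed in (i) we have $\gamma=\sigma_p$.

\begin{theorem}\label{T5}
Let $(q,\gamma)$ be admissible, $1\le\rho\le R$ and $K\ge1$. Let $f_i$ be supported in $\R^{n-1}\times I_i$, where $I_1,I_2\subset[-R,R]$ are intervals at distance at least $R/K$. For each $\varepsilon>0$ there is $C$ such that
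\begin{equation}\label{bil}
\big\|P_\rho\big(\phi\Rs f_1\,\overline{\phi\Rs f_2}\big)\big\|_{L^{q/2}}\le CK^CR^{\varepsilon-\kappa_p}\rho^{\kappa_p-\gamma}\|f_1\|_p\|f_2\|_p.
\end{equation}
\end{theorem}

The link with derivatives starts from the idea of \cite{G,GS}: when $\widehat f$ vanishes on $\Sigma$, its transverse behavior can be read from $|\widehat f|^2$, and hence from the autocorrelation of $f$. There the autocorrelation is integrated over all of $\Sigma$. Here we average it only over caps whose size depends on the separation. Positivity and the concavity of $x^{q/2}$ then allow us to pass between cap sizes with no loss. In proving Theorem \ref{T5} we use Bourgain's bush argument \cite{Bo1} together with refined decoupling, a combination in the spirit of the two-ends method of Wang and Wu \cite{WW}.

Section \ref{S2} sets up wave packets and states the two decoupling theorems that we quote. Section \ref{S3} proves Theorem \ref{T5}, and Section \ref{S4} deduces the restriction estimates. The examples are in Section \ref{S5}.

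\section{Definitions and building blocks}\label{S2}
\subsection{Notations}
Put $d=n-1$, $e(s)=e^{2\pi is}$ and $\la x\ra=1+|x|$. Points of $\R^n$ are $(x,t)\in\R^d\times\R$. Functions on $\Sigma$ are identified with functions of $\xi\in\R^d$. The adjoint of $\Rs$ is
\[
\E g(x,t)=\int g(\xi)e(x\cdot\xi+th(\xi))\,d\xi.
\]
By a partition of unity, we may assume that $\phi$ is real and supported in a small ball, near which $\nabla h$ is bi-Lipschitz. If $h$ is a quadratic form, translations and dilations of $\xi$ lift to affine symmetries of $\Sigma$ preserving the $\xi_n$ direction. In that case all nonzero cutoffs are equivalent, and for the saddle we take $\supp\phi\subset[-\frac12,\frac12]^2$.

In Sections \ref{S2} and \ref{S3}, $R=L^2$ with $L$ a large power of $2$; enlarging $R$ in Theorem \ref{T5} achieves this. We write $A\lessapprox B$ if, for every $\varepsilon>0$, we have $A\le CK^CR^\varepsilon B$ once the parameter $\delta>0$ below is small enough. A term is \emph{negligible} if it is $O(R^{-N})$ with $N$ as large as we wish.

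\subsection{Wave packets and decoupling}
Fix a real $\chi\in C_c^\infty((-\frac34,\frac34)^d)$ with $\sum_{j\in\Z^d}\chi(\xi-j)^2=1$. For $z=(j,l)\in\Z^{2d}$ set
\[
\varphi_z(\xi)=(L/2)^{d/2}\chi(L\xi-j)e(-Ll\cdot\xi/2),\qquad c_z(g)=\la g,\varphi_z\ra,\qquad \xi_z=j/L.
\]
For fixed $j$, the $c_{j,l}(g)$ are the Fourier coefficients of $\chi(L\xi-j)g$. Hence the $\varphi_z$ form a Parseval frame. We only use packets whose supports meet $\supp\phi$. With $x_z(t)=Ll/2-t\nabla h(\xi_z)$, integration by parts gives
\begin{equation}\label{packet}
|\E\varphi_z(x,t)|+|\E(\phi\varphi_z)(x,t)|\lesssim_NR^{-d/4}\big\la (x-x_z(t))/L\big\ra^{-N},\qquad|t|\lesssim R.
\end{equation}
The tube of $z$ is $T_z=\{|t|\le R,\ |x-x_z(t)|\le R^\delta L\}$. A set $\Pc$ of packets has \emph{multiplicity at most $\mu$ over $I$} if no point of $\R^d\times I$ lies in more than $\mu$ of its tubes. Below, $u_\Pc$ denotes any sum $\sum_{z\in\Pc}b_z\E\varphi_z$ with $|b_z|\le1$.

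\begin{refthm}[\cite{GIOW}, Theorem 4.2]\label{RD}
Suppose the Hessian is definite and $\Pc$ has multiplicity at most $\mu$ over $I\subset[-R,R]$. Then
\[
\int_{\R^d\times I}|u_\Pc|^{2+4/d}\lessapprox\mu^{2/d}|\Pc|.
\]
\end{refthm}

\begin{refthm}[\cite{DW}, Theorem 1.10]\label{BRD}
Let $h=\xi_1\xi_2$. Suppose the frequencies of $\Pc$ and $\Pc'$ lie in two bounded squares whose projections on each axis are at distance $\gtrsim1$. If $\Pc,\Pc'$ have multiplicities at most $\mu,\mu'$ over $I\subset[-R,R]$, then
\[
\int_{\R^2\times I}|u_\Pc u_{\Pc'}|^2\lessapprox(\mu|\Pc|\,\mu'|\Pc'|)^{1/2}.
\]
\end{refthm}

The cited statements concern a single ball of radius $R$. The forms above follow by summing over such balls, since each tube meets $O(1)$ of them and each packet has $L^{2+4/d}$ norm $O(1)$ on $|t|\lesssim R$.

\subsection{A splitting lemma}
Let $I_1,I_2$ be as in Theorem \ref{T5}.

\begin{lemma}\label{split}
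There is $M\lessapprox1$ such that at most $M$ tubes contain both a given point of $\R^d\times I_1$ and a given point of $\R^d\times I_2$. Moreover, if $\Pc$ is finite and $\mu_1\mu_2=M|\Pc|$, there is a partition $\Pc=\Pc_1\cup\Pc_2$ in which $\Pc_i$ has multiplicity at most $\mu_i$ over $I_i$.
\end{lemma}
\begin{proof}
The two points determine $\nabla h(\xi_z)$ to within $O(KR^\delta/L)$. This leaves $O((KR^\delta)^d)$ choices of $j$, and then $O(R^{d\delta})$ choices of $l$.

As long as some point over $I_1$ lies in more than $\mu_1$ remaining tubes, move those tubes into $\Pc_2$. There are at most $|\Pc|/\mu_1$ such steps. Let $\Pc_1$ be what is left. A point over $I_2$ lies in at most $M$ of the tubes moved at each step.
\end{proof}

\section{Proof of Theorem \ref{T5}}\label{S3}
\subsection{Reduction to packet coefficients}
Normalize $\|f_i\|_p=1$ and put $G_i=\phi\Rs f_i$, so that $c_z(G_i)=\la f_i,\E(\phi\varphi_z)\ra$. Let $\varrho\in[\rho^{-1/2},2\rho^{-1/2})$ be dyadic. Summing over dyadic cubes $\theta$ of side $\varrho$, define
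\[
\ba=\ba(G_1,G_2)=\sum_\theta\frac{1_\theta}{|\theta|}\sum_{\xi_z\in\theta}|c_z(G_1)c_z(G_2)|.
\]
It suffices to prove
\begin{equation}\label{goal}
\|\ba\|_{L^{q/2}}\lessapprox R^{-\kappa_p}\rho^{\kappa_p-\gamma}.
\end{equation}
To see this, insert $\sum_j\chi(L\zeta-j)^2=1$ into the integral defining $P_\rho(G_1\overline{G_2})(\xi)$. On the support of each term, expand a smoothly truncated copy of the Gaussian in a Fourier series of period $2/L$. Since $\rho\le R$, Parseval's identity gives
\[
|P_\rho(G_1\overline{G_2})(\xi)|\lesssim_N\sum_{\nu,m\in\Z^d}\la\nu\ra^{-N}\la m\ra^{-N}\,\ba(G_1^\nu,G_2)(\xi+\varrho m),
\]
where $G_1^\nu$ comes from a translate of $f_1$ in $x$. As $\|\cdot\|_{q/2}^{q/2}$ is subadditive, \eqref{goal} implies \eqref{bil}.

Next, split each $f_i$ according to cubes of side $R$ in $x$. By \eqref{packet}, pairs of cubes at distance $\gg R$ contribute an amount that decays rapidly in that distance. The other pairs can be summed by Cauchy--Schwarz, because $q\ge p$. We may therefore assume that both $f_i$ are supported in $|x|\lesssim R$. Up to negligible errors, only $R^{O(1)}$ packets now matter, and their coefficients have $O(\log R)$ dyadic sizes.

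When $p=1$ we have $q=2$ and $\gamma=\kappa_1=d/2$. In this case \eqref{packet} and Lemma \ref{split} give \eqref{goal} for every signature:
\begin{equation}\label{p1}
\|\ba\|_{L^1}\le\iint|f_1(y_1)f_2(y_2)|\sum_z|\E(\phi\varphi_z)(y_1)\E(\phi\varphi_z)(y_2)|\,dy_1dy_2\lessapprox R^{-d/2}\|f_1\|_1\|f_2\|_1.
\end{equation}

\subsection{Case of a definite Hessian}
Let $p>1$ and $r=p'>2+4/d$. If $\Pc$ has multiplicity at most $\mu$ over $I$, then $|u_\Pc|\lesssim\mu R^{-d/4}$ on $\R^d\times I$. Together with Theorem \ref{RD}, this yields
\begin{equation}\label{Lr}
\|u_\Pc\|_{L^r(\R^d\times I)}\lessapprox R^{-\kappa_p/2}\mu^\vartheta|\Pc|^{1/r},\qquad\vartheta=1-\frac{2+2/d}r>0.
\end{equation}
Let $\Pc$ be a set of packets on which $|c_z(G_i)|\sim\lambda_i$ for $i=1,2$. Choose $\mu_1,\mu_2$ so that $\mu_1\mu_2=M|\Pc|$ and $\mu_1^\vartheta/\lambda_1=\mu_2^\vartheta/\lambda_2$, and apply Lemma \ref{split}. One of the sets $\Pc_i$ contains half of $\Pc$. For a suitable choice of unimodular coefficients,
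\[
\lambda_i|\Pc|\lesssim\sum_{z\in\Pc_i}|c_z(G_i)|=|\la f_i,\phi(D_x)u_{\Pc_i}\ra|\lessapprox R^{-\kappa_p/2}\mu_i^\vartheta|\Pc|^{1/r}.
\]
We have $\mu_i^\vartheta/\lambda_i=(M|\Pc|)^{\vartheta/2}(\lambda_1\lambda_2)^{-1/2}$ and $1-\frac1r-\frac\vartheta2=\frac12+\frac1{dr}\ge\frac1q$. Hence $\lambda_1\lambda_2|\Pc|^{2/q}\lessapprox R^{-\kappa_p}$. Summing over the dyadic sizes, and using $q/2\le1$ inside each $\theta$, we get
\[
\|\ba\|_{q/2}\le\varrho^{d(2/q-1)}\Big(\sum_z|c_z(G_1)c_z(G_2)|^{q/2}\Big)^{2/q}\lessapprox\rho^{-d(1/q-1/2)}R^{-\kappa_p}.
\]
This is \eqref{goal}, since $\gamma-\kappa_p=d(\frac1q-\frac12)$.

\subsection{Case of the saddle}
We will show that
\begin{equation}\label{p43}
\|\ba\|_{L^{2/3}}\lessapprox\rho^{-1/4}\|f_1\|_{4/3}\|f_2\|_{4/3}.
\end{equation}
This implies \eqref{goal} for $1<p<\frac43$. Indeed, the parts of $f_i$ where $|f_i|>R^A$ or $|f_i|<R^{-A}$ are negligible for large $A$, being small in $L^1$ or $L^{4/3}$. Split the rest into $O(\log R)$ functions of dyadic height. For each pair of these, take the geometric mean of \eqref{p1} and \eqref{p43} with weights $1-4/p'$ and $4/p'$, and use H\"older's inequality.

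\subsubsection{Anisotropic packets}
For dyadic $\Lambda\in[1/L,L]$ let $\varphi_z^\Lambda(\xi)=\varphi_z(\xi_1/\Lambda,\Lambda\xi_2)$. This change of variables preserves $h$ and area. It produces another Parseval frame, whose tubes have cross section $L/\Lambda\times L\Lambda$ up to the factor $R^\delta$. Both \eqref{packet} and Lemma \ref{split} transform accordingly. Let $c^\Lambda(g)$ be the array of coefficients of $g$ for those packets that meet $\supp\phi$.

Fix an interval $I\subset[-R,R]$. A \emph{bush} is a set of $\Lambda$-packets whose tubes share a point over $I$ and whose frequency centers lie in one strip. If $\Lambda\ge1$, the strip is $\{\xi_2\in J\}$ with $J$ a dyadic interval of length $\Lambda^{-2}$. If $\Lambda<1$, it is $\{\xi_1\in J\}$ with $|J|=\Lambda^2$. Define
\[
\|c\|_\Lambda=\sup\Big(\sum_B\|c\|_{\ell^2(B)}^4\Big)^{1/4},
\]
the supremum being over families of disjoint bushes. This norm is monotone in $|c|$ and invariant under shifts of $l$. It lies between the $\ell^4$ and $\ell^2$ norms, and its fourth power is superadditive over disjoint supports.

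Call $\Pc$ \emph{regular} if, for some $\mu$, it is a disjoint union of bushes with sizes in $[\mu,2\mu)$ and contains no bush of size $\ge2\mu$. In that case $\|1_\Pc\|_\Lambda^4\sim\mu|\Pc|$. By repeatedly removing a largest bush, we can partition any set of $R^{O(1)}$ packets into $O(\log R)$ regular sets.

\begin{lemma}\label{lin}
For $g\in L^2(\R^2)$ we have $\|\E(\phi g)\|_{L^4(|x|\lesssim R,\,t\in I)}\lessapprox\max_\Lambda\|c^\Lambda(g)\|_\Lambda$.
\end{lemma}
\begin{proof}
Normalize the right side to be $1$. We use a Whitney decomposition into rectangles, as in \cite{Lee,Vargas}. Write $\E(\phi g)^2$ as an integral over $(\xi,\xi')$. Insert a smooth partition of unity on whose pieces $|\xi_1-\xi_1'|\sim a_1$, where $a_1\in[1/R,1]$ is a power of $4$. For each $a_1$, insert one with $|\xi_2-\xi_2'|\sim a_2$, where $a_2\in[1/(Ra_1),1]$. The last piece of each partition contains all smaller distances. There are $O(\log^2R)$ pairs $(a_1,a_2)$. Fix one, and put $R'=Ra_1a_2$ and $\Lambda^2=a_1/a_2$.

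Localize $\xi,\xi'$ smoothly to rectangles $\tau,\tau'$ of size $\frac{a_1}{100}\times\frac{a_2}{100}$, and expand the cutoff in a Fourier series. We obtain a rapidly convergent combination of sums
\[
\sum_{\tau\sim\tau'}\E(m_\tau g)\,\E(m_{\tau'}g).
\]
Here $m_\tau$ is a bump adapted to $\tau$, with seminorms polynomial in the Fourier index, and each $\tau$ has $O(1)$ partners. Unless $R'=1$, partners are separated by $\gtrsim a_i$ in both coordinates. Multiply by a Schwartz function of $x/R$ that is $\gtrsim1$ for $|x|\lesssim R$ and has spectrum in $|\xi|\le1/R$. The terms of the sum are then almost orthogonal in $L^2_x$, because the sets $\tau+\tau'$ have bounded overlap.

The $\Lambda$-packets have frequency widths $\sim a_i/\sqrt{R'}$. Thus $|c^\Lambda(m_\tau g)|$ is dominated by a rapidly decaying sum of shifts in $l$ of $|c^\Lambda(g)|1_{C\tau}$. Writing $N_\tau=\|c^\Lambda(m_\tau g)\|_\Lambda$, superadditivity gives $\sum_\tau N_\tau^4\lesssim1$. It remains to bound the weighted integral of $|\E(m_\tau g)\E(m_{\tau'}g)|^2$ by $N_\tau^2N_{\tau'}^2$, up to $\lessapprox$ and negligible errors.

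If $R'\le R^\delta$, each factor involves $\lessapprox1$ packet frequencies, so its $L^4$ norm is controlled by the $\ell^4$ norm of its coefficients. This gives the bound. Otherwise, discard distant packets and negligible coefficients. Split each array by dyadic size and then into regular sets. A piece of size $\lambda$ on a regular set $\Pc$ satisfies $\lambda^4\mu|\Pc|\lesssim N_\tau^4$. It has multiplicity $O(\mu)$ over $I$, since $C\tau$ meets $O(1)$ strips. Now translate in $\xi$ and rescale $\xi_i$ by $a_i$. This preserves the $L^4$ integral and turns the $\Lambda$-packets into standard packets at scale $R'$. Theorem \ref{BRD} finishes the proof.
\end{proof}

Normalize $\|f_i\|_{4/3}=1$. Lemma \ref{lin} with $I=I_i$ gives $|\la G_i,g\ra|\lessapprox\max_\Lambda\|c^\Lambda(g)\|_\Lambda$. By the Hahn--Banach theorem there are arrays $b^\Lambda\in\ell^2$ such that
\[
G_i=\sum_\Lambda\sum_zb_z^\Lambda\varphi_z^\Lambda,\qquad\sum_z|b_z^\Lambda c_z|\lessapprox\|c\|_\Lambda\quad\text{for all }c.
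\]
In particular $|b_z^\Lambda|\lessapprox1$. Packets at distance more than $R^2$ from the origin have a negligible effect on the coefficients $c_z(G_i)$ that matter, and so do very small $b_z^\Lambda$. Split the others by $\Lambda$, by dyadic size, and into regular sets. If a piece $b$ consists of $\Kc$ bushes, testing against the indicator of its support gives
\begin{equation}\label{atoms}
\|b\|_2\lessapprox\Kc^{-1/4}.
\end{equation}
There are $O(\log^3R)$ pieces, and $\ba$ is subadditive in each argument. So we may replace $G_1,G_2$ by single pieces $b^1,b^2$, with shapes $\Lambda,\Lambda'$ and with $\Kc_1,\Kc_2$ bushes.

\subsubsection{The interaction of two bushes}
Put $(\lambda_1,\lambda_2)=(\max(\Lambda^{-1},1),\max(\Lambda,1))$, and define $\lambda_i'$ from $\Lambda'$ in the same way. Set
\[
m_i=\max(\lambda_i,\lambda_i'),\qquad\lambda_0=\prod_{i=1}^2\min(\lambda_i,\lambda_i'),\qquad w^2=\frac{\lambda_0}{m_1m_2}\le1.
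\]
Tile the frequency plane by dyadic rectangles $\omega$ of size $\max(\varrho,m_2/L)\times\max(\varrho,m_1/L)$. Since $\varrho\ge1/L$, we have $w^2|\omega|\le\lambda_0\varrho^2$. The frequency support of a packet of either shape fits in a translate of $C\omega$. Let $\|b\|_\omega$ be the $\ell^2$ norm of $b$ over the packets with frequency in $C\omega$.

Let $B$ be a bush of $b^1$ with common point $(x,t)$, and $B'$ a bush of $b^2$ with common point $(x',t')$. Let $g_B,g_{B'}$ be the corresponding sums of packets. The product $c_z(g_B)c_z(g_{B'})$ of \emph{standard} coefficients is negligible unless
\begin{equation}\label{common}
|x_z(t)_i-x_i|\lessapprox L\lambda_i\quad\text{and}\quad|x_z(t')_i-x_i'|\lessapprox L\lambda_i',\qquad i=1,2.
\end{equation}
Since $\nabla h=(\xi_2,\xi_1)$ and $|t-t'|\ge R/K$, this confines $\xi_z$ to $\lessapprox1$ rectangles $\omega$. We say that $(B,B')$ \emph{interacts} on those rectangles.

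By Lemma \ref{split}, the tubes of $B$ have overlap $\lessapprox1$ at time $t'$. Each has at most the fraction $\prod_i\min(1,\lambda_i'/\lambda_i)$ of its cross section in the rectangle about $x'$ described by \eqref{common}, up to $\lessapprox$. Apply Parseval's identity at time $t'$ to the part of $\E g_B$ lying in a slight enlargement of that rectangle, keeping only the packets with frequency in $C\omega$. Summing over the $z$ that satisfy \eqref{common} and $\xi_z\in\omega$, we obtain
\[
\sum_z|c_z(g_B)|^2\lessapprox\|b^11_B\|_\omega^2\prod_i\min(1,\lambda_i'/\lambda_i).
\]
The same holds with the roles of $B$ and $B'$ exchanged, and the product of the two fractions is $w^2$. Hence, up to negligible terms,
\[
\sum_{\xi_z\in\omega}|c_z(g_B)c_z(g_{B'})|\lessapprox w\,\|b^11_B\|_\omega\|b^21_{B'}\|_\omega.
\]
Let $\mathcal N_\omega$ be the number of pairs interacting on $\omega$. Summing over them by Cauchy--Schwarz, and comparing with Bessel's inequality, gives
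\[
\int_\omega\ba\lessapprox\min(1,w\mathcal N_\omega^{1/2})\,\|b^1\|_\omega\|b^2\|_\omega.
\]
Since $\min(1,y)\le y^{1/2}$, H\"older's inequality yields
\begin{equation}\label{omega}
\int_\omega\ba^{2/3}\lessapprox|\omega|^{1/6}\big(w^2|\omega|\mathcal N_\omega\big)^{1/6}\big(\|b^1\|_\omega\|b^2\|_\omega\big)^{2/3}.
\end{equation}

We sum over $\omega$ inside strips $S$ of width $s$. If $\lambda_0=1$, take $s=1$. Otherwise we may assume by symmetry that $\Lambda\ge\Lambda'>1$. Then $\lambda_0=\Lambda'$, the $\xi_2$-side of $\omega$ is $\varrho$, and we take dyadic $\xi_2$-strips of width $s=\max(\Lambda'^{-2},\varrho)$. In all cases the frequency support of each bush meets $O(1)$ strips, and
\[
s\,w^2|\omega|\lesssim\varrho^2.
\]
(If $s=\varrho$, use $w\le1$ and $|\omega|\lesssim\varrho$. Otherwise use $w^2|\omega|\le\lambda_0\varrho^2$.)

Let $\Kc_i(S)$ count the bushes of $b^i$ whose frequency supports come within $Cs$ of $S$. Define $\|b^i\|_S$ in the same way as $\|b^i\|_\omega$. Summing \eqref{omega} by H\"older's inequality with exponents $6,6,3,3$ gives
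\[
\int_S\ba^{2/3}\lessapprox\big(\varrho^2\Kc_1(S)\Kc_2(S)\big)^{1/6}\big(\|b^1\|_S\|b^2\|_S\big)^{2/3}.
\]
Sum over $S$ with the same exponents and apply \eqref{atoms}. The result is $\int\ba^{2/3}\lessapprox\varrho^{1/3}$, which is \eqref{p43}. This completes the proof of Theorem \ref{T5}.

\section{Proof of Theorems \ref{T1}, \ref{T2} and \ref{T3}}\label{S4}
Let $k=\lceil\beta\rceil$ and $\kappa_p>2k-2$. We prove $\DR(\beta,p,q)$ whenever $(q,\gamma)$ is admissible and $2\beta<\gamma$. This gives Theorem \ref{T2}, using H\"older's inequality for smaller $q$, and the positive half of Theorem \ref{T3}. It also gives Theorem \ref{T1}. Indeed, $\sigma_p>2k$ implies $\kappa_p>2k-2$, and the vanishing condition makes $\nabla^k\widehat f$ a bounded multiple of $\partial_{\xi_n}^k\widehat f$ on $\Sigma$.

\subsection{The autocorrelation}
Let $\|f\|_p=1$. Define $F$, $\widetilde F$ and $\Gamma$ by
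\[
\widetilde F(\eta,\xi)=\phi(\xi)\widehat f(\xi,h(\xi)+\eta)=\int F(t,\xi)e(-t\eta)\,dt,\qquad\Gamma(s,\xi)=\int F(t+s,\xi)\overline{F(t,\xi)}\,dt.
\]
Then $|\widetilde F|^2$ is the Fourier transform of $\Gamma$ in $s$. For a function $W$, write $\Gamma_W(\xi)=\int W(s)\Gamma(s,\xi)\,ds$. Since $|\widetilde F|^2=O(\eta^{2k})$,
\begin{equation}\label{mom}
\Gamma_W=0\quad\text{for every polynomial $W$ of degree less than }2k.
\end{equation}

Put $N_\rho(A)=\int|P_\rho A|^{q/2}d\xi$, which is subadditive in $A$. The $P_\rho$ form a convolution semigroup of probability kernels in the parameter $1/\rho$, and $x^{q/2}$ is concave. Jensen's inequality therefore gives
\begin{equation}\label{jensen}
\int A^{q/2}\le N_\rho(A)\le N_{\rho'}(A)\qquad\text{if }A\ge0\text{ and }\rho'\le\rho.
\end{equation}
It is essential that the constant here equals $1$.

\begin{lemma}\label{corr}
Let $S,\rho\ge1$. Suppose $W$ is supported in $S\le|s|\le4S$ and $|W^{(i)}|\lesssim_iS^{-i}$. Then
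\[
N_\rho(\Gamma_W)^{2/q}\lesssim_\varepsilon\max(1,\rho/S)^C\max(S,\rho)^{\varepsilon-\kappa_p}\rho^{\kappa_p-\gamma}.
\]
\end{lemma}
\begin{proof}
We have $\Gamma_W=\iint W(t-t')F(t)\overline{F(t')}\,dt\,dt'$. Partition $\R$ into intervals of length $S/4$. Each interval $I$ interacts with $O(1)$ intervals $I'$, all at distance $\sim S$ from it. On $I\times I'$, expand $W$ in a Fourier series of period $16S$. The coefficients decay rapidly. Each term has the form $\phi\Rs f_1\overline{\phi\Rs f_2}$, where $f_1,f_2$ are modulations of $f1_{t\in I}$ and $f1_{t\in I'}$.

This product is unchanged if both functions are translated in $t$. Hence Theorem \ref{T5} applies with $R\sim\max(S,\rho)$ and $K\sim R/S$. Sum the $q/2$-th powers, using $\sum_I\|f1_{t\in I}\|_p^q\le1$.
\end{proof}

\subsection{A recursion in the scale}
Consider the nonnegative functions
\[
A_\rho(\xi)=\rho^{2k}\int|\widetilde F(\eta,\xi)|^2\frac{\rho\,d\eta}{(1+\rho^2\eta^2)^{k+1}},\qquad a(\rho)=N_\rho(A_\rho).
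\]
For $1\le\rho\le2$, the Hausdorff--Young inequality gives $\int A_\rho\lesssim1$. Since $A_\rho$ is supported in $\supp\phi$, it follows that $a(\rho)\lesssim1$.

\begin{lemma}\label{rec}
If $\gamma>2k$, then $a(\rho)\lesssim1$ for all $\rho\ge1$. If $\gamma\le2k$, then $a(\rho)^{2/q}\lesssim_\varepsilon\rho^{2k-\gamma+\varepsilon}$.
\end{lemma}
\begin{proof}
The Fourier transform $E(s)$ of $(1+\eta^2)^{-k-1}$ is $e^{-2\pi|s|}$ times a polynomial in $|s|$. It is even and of class $C^{2k}$. Thus
\[
E(s)=T(s)+cs^{2k}+|s|^{2k+1}H(|s|),
\]
where $T$ is a polynomial of degree at most $2k-2$ and $H$ is smooth on $[0,\infty)$. By \eqref{mom}, $A_\rho=\Gamma_{W_\rho}$ with
\[
W_\rho(s)=\rho^{2k}(E-T)(s/\rho)=cs^{2k}+\rho^{-1}|s|^{2k+1}H(|s|/\rho).
\]
The first expression shows that $|W_\rho^{(i)}(s)|\lesssim_i\rho^2|s|^{2k-2-i}$ for $s\ne0$. The second shows that the leading term does not depend on $\rho$.

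Fix $\varepsilon<\kappa_p-(2k-2)$ small, and then $\varepsilon_1\in(0,\frac12)$ small depending on $\varepsilon$. Put $K=\rho^{\varepsilon_1}$, $\rho'=\rho/K^2$ and $V=W_\rho-W_{\rho/K}$. Let $\psi$ be an even bump that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. Then $V(s)\psi(s/\rho')=K^{-1}\rho'^{2k}m(s/\rho')$, where
\[
m(y)=|y|^{2k+1}\big[K^{-1}H(|y|/K^2)-H(|y|/K)\big]\psi(y).
\]
The derivative $m^{(2k+2)}$ is a measure of uniformly bounded mass, so $|\widehat m(\eta)|\lesssim(1+\eta^2)^{-k-1}$. Because $|\widetilde F|^2\ge0$, we obtain the pointwise bound
\[
|\Gamma_{V\psi(\cdot/\rho')}|\lesssim K^{-1}A_{\rho'}.
\]

Decompose the rest of $V$ smoothly into pieces $V_S$ supported in $S\le|s|\le4S$, where $S=2^j\rho'$ and $j\ge0$. Lemma \ref{corr} applies to $\rho^{-2}S^{2-2k}V_S$. Since $\kappa_p-\varepsilon>2k-2$, we get
\[
\sum_SN_\rho(\Gamma_{V_S})\lesssim\big(K^C\rho^{2k-\gamma+\varepsilon}\big)^{q/2}\le\rho^\lambda,\qquad\lambda=(2k-\gamma+2\varepsilon)\frac q2.
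\]
We have shown that $A_\rho\le A_{\rho/K}+CK^{-1}A_{\rho'}+\sum_S\Gamma_{V_S}$. Apply $N_\rho$ and use \eqref{jensen}:
\begin{equation}\label{recursion}
a(\rho)\le a(\rho/K)+CK^{-q/2}a(\rho/K^2)+C\rho^\lambda.
\end{equation}
Let $\rho_j=2^{(1-\varepsilon_1)^{-j}}$ and $M_j=\sup_{1\le\rho\le\rho_j}a(\rho)$. By \eqref{recursion},
\[
M_j\le\big(1+C\rho_{j-1}^{-\varepsilon_1q/2}\big)M_{j-1}+C\max(\rho_{j-1}^\lambda,\rho_j^\lambda).
\]
The product of the factors in parentheses converges. If $\gamma>2k$, we can arrange that $\lambda<0$, and then $M_j$ is bounded. Otherwise $M_j\lesssim\rho_j^\lambda$, so $a(\rho)\lesssim\rho^{\lambda/(1-\varepsilon_1)}$.
\end{proof}

\subsection{Conclusion}
Suppose first that $\beta=k$. The substitution $\eta=y/\rho$ and dominated convergence show that $A_\rho\to c_k|\phi\,\partial_{\xi_n}^k\widehat f|^2$ pointwise on $\Sigma$, with $c_k>0$. Fatou's lemma, \eqref{jensen} and Lemma \ref{rec} give $\DR(k,p,q)$.

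Suppose next that $k-1<\beta<k$. On $\Sigma$, $\phi D^\beta\widehat f$ is a constant multiple of $\int|t|^\beta F\,dt$. Decompose $|t|^\beta$ smoothly and dyadically. The part with $|t|\le2$ is bounded in $L^{p'}_\xi$ by Minkowski's inequality and Hausdorff--Young in $x$. The part with $|t|\sim\rho$ is
\[
\rho^\beta\int\widetilde F(\eta,\xi)\,\rho\,m(\rho\eta)\,d\eta
\]
for a fixed Schwartz function $m$. By Cauchy--Schwarz this is $O(\rho^{\beta-k}A_\rho^{1/2})$. Its $L^q$ norm is therefore $O(\rho^{\beta-k}a(\rho)^{1/q})$, which is summable over dyadic $\rho$ because $2\beta<\min(2k,\gamma)$. This proves $\DR(\beta,p,q)$.

\begin{proof}[Proof of Corollary \ref{C1}]
Put $g=\phi\Rs f$ and $f_0=\omega(t)\E g$, where $\omega\in C_c^\infty(\R)$ has integral $1$. By H\"older's inequality,
\[
\|f_0\|_p\lesssim\sup_{t\in\supp\omega}\|\la x\ra^\ell\E g(\cdot,t)\|_2\lesssim\|g\|_{H^\ell}.
\]
Also $\widehat{f_0}(\xi,h(\xi)+\eta)=g(\xi)\widehat\omega(\eta)$, so $D^\beta\widehat{f_0}$ is a constant multiple of $g$ on $\Sigma$. The Fourier transform of $\phi(D_x)f-f_0$ vanishes on $\Sigma$. Apply $\DR(\beta,p,q)$ to this function, with a cutoff equal to $1$ on $\supp\phi$.
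\end{proof}

\section{Examples (Proof of Theorem \ref{T4})}\label{S5}
All of our examples have the form $f=\omega(t)\E g(x,t)$, with $g$ Schwartz, $\omega\in C_c^\infty(\R)$, and $\int t^j\omega=0$ for $0\le j<\beta$. The vanishing condition then holds. On $\Sigma$, $D^\beta\widehat f$ is a constant multiple of $g\int|t|^\beta\omega$, with $t^\beta$ in place of $|t|^\beta$ when $\beta$ is an integer.

\emph{Part 1.} This is Knapp's example. Let $g$ be a bump on a ball of radius $R^{-1/2}$ and $\omega=R^{-1}\omega_0(t/R)$, where $\omega_0$ has nonzero moment of order $\beta$. The inequality reads $R^{\beta-d/(2q)}\lesssim R^{-(d+2)/(2p')}$.

\medskip
The other examples use Talbot revivals, as do those of \cite{BBCRV,Bo2} for other problems. In each of them $\|g\|_{L^1([-1,1]^d)}\gtrsim1$, and the moment of $\omega$ of order $\beta$ has size $R^\beta$. Thus $\DR(\beta,p,1)$ forces $R^\beta\lesssim\|f\|_p$. We construct $g$ in the lowest dimension and take tensor powers.

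For $\beta\le1$ we use $\omega=\omega_+-\omega_-$. Here $\omega_\pm$ are smooth probability densities of size $O(|T_\pm|^{-1})$, supported in sets $T_-\subset[-R/4,R/4]$ and $T_+\subset[R/2,2R]$. Then
\begin{equation}\label{cost}
\|f\|_p\lesssim\max_\pm\ |T_\pm|^{-1/p'}\sup_{t\in T_\pm}\|\E g(\cdot,t)\|_p.
\end{equation}

\emph{Part 2.} Let $h=\xi_1\xi_2$ and $R=L^2$. With $v$ a bump supported in $(-\frac12,\frac12)$, put
\[
g=v(\xi_1)v(\xi_2)\sum_jv(L\xi_1-j)e(-Lj\xi_2).
\]
For $|t|\le L$, the $j$-th term of $\E g$ is $O(L^{-1}\la x_1/L\ra^{-N}\la x_2-Lj+tj/L\ra^{-N})$. There are $O(L)$ terms, so $\|\E g(\cdot,t)\|_p\lesssim L^{2/p-1}$. By Poisson summation,
\[
g\,e(R\xi_1\xi_2)=v(\xi_1)v(\xi_2)\sum_l\widehat v(l-L\xi_2)e(Ll\xi_1).
\]
This has the same form with the coordinates exchanged, so the same bound holds for $|t-R|\le L$. In dimension $d$, \eqref{cost} gives $\|f\|_p\lesssim L^{d(1/p-1/2)-1/p'}=R^{\sigma_p/2}$. This also proves the negative half of Theorem \ref{T3}.

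\medskip
For the remaining parts, let $h=\xi^2/2$ on $\R$. Let $0\le v\le1$ be a bump supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. Suppose that $v_x$ is supported in $[-1,1]$ with $\|v_x\|_{C^2}\lesssim\la x/X\ra^{-2}$. Suppose also that $X\gtrsim a\ge1$, $|\lambda|\sim1/a$ and $\operatorname{dist}(Q,\Z)\lesssim a^{-2}$. Two summations by parts bound the sum below by $a\la a\operatorname{dist}(\lambda x,\Z)\ra^{-2}\la x/X\ra^{-2}$. Hence
\begin{equation}\label{comb}
\Big\|\sum_jv_x(j/a)e(Qj^2+\lambda xj)\Big\|_{L^p_x}\lesssim a(X/a)^{1/p}.
\end{equation}

\emph{Part 3.} Let $R=L^2$ and
\[
g=L^{-1/2}e^{-\pi\xi^2}\sum_jv(j/L)e(\alpha j^2-Lj\xi).
\]
The trigonometric sum has $L^2$ average $\sim L^{1/2}$ over a period. Its $L^4$ average, taken also over $\alpha\in[1,2]$, is $O(L^{1/2})$. So some $\alpha\in[1,2]$ gives $\|g\|_{L^1[-1,1]}\gtrsim1$. With $Z=1-it$,
\[
\E g=(LZ)^{-1/2}\sum_jv(j/L)e(\alpha j^2)e^{-\pi(x-Lj)^2/Z}.
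\]
For $m=0,\dots,k$, where $k=\lceil\beta\rceil$, choose $t_m\sim R$ with $\frac{L^2t_m}{2(1+t_m^2)}=\alpha+m$. These times are $\sim R$ apart. If $|t-t_m|\le1$, then \eqref{comb} applies with $a=L$ and $X=L^2$, and gives $\|\E g(\cdot,t)\|_p\lesssim L^{1/p-1/2}$.

Take $\omega=\sum_m\omega_0(t-t_m)\prod_{i\ne m}\frac R{t_m-t_i}$, where $\omega_0$ is a smooth probability density on $[-1,1]$. This is an averaged divided difference of order $k$, so it has the required moments. In dimension $d$ we conclude that $2\beta\le d(\frac1p-\frac12)=\sigma_p+\frac1{p'}$.

\medskip
\emph{Part 4.} Let $1\ll a\le R^{1/3}$, $J=R/a^2$, and
\[
g=\sum_jv(j/a)e^{-\pi(a\xi-j)^2}e\Big(\frac{Rj^2}{2a^2}-\frac{Rj\xi}a\Big).
\]
One term dominates when $|a\xi-j|\le\frac1{10}$ and $|j|\le a/2$, so $\|g\|_{L^1[-1,1]}\gtrsim1$. With $s=t-R$ and $Z=1-it/a^2$,
\[
\E g=a^{-1}Z^{-1/2}\sum_jv(j/a)\,e\Big(\frac{xj}a+\frac{sj^2}{2a^2}\Big)\exp\Big(-\frac{\pi(x+sj/a)^2}{a^2Z}\Big).
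\]
For $t\in T_-=[-a^2,a^2]$, this is a sum of $O(a)$ separated Gaussians of height $1/a$ and width $a$. Its $L^p$ norm is $O(a^{2/p-1})$.

For $0\le s\le R/a$, we have $|Z|\sim J$, $\operatorname{Re}Z^{-1}\sim J^{-2}$ and $y:=\operatorname{Im}Z^{-1}\sim J^{-1}$. Up to a unimodular factor, the sum has the form in \eqref{comb}, with
\[
X=aJ,\qquad\lambda=\frac1a-\frac{ys}{a^3},\qquad Q(s)=\frac s{2a^2}-\frac{ys^2}{2a^4}.
\]
Since $Q(0)=0$ and $Q'\sim a^{-2}$, the condition $\operatorname{dist}(Q,\Z)\le a^{-2}$ holds on $\sim R/a^3$ intervals of length $\sim1$. Let $T_+$ be the corresponding set of times. On $T_+$ the $L^p$ norm is $O(J^{1/p-1/2})$.

In dimension $d$, \eqref{cost} now gives
\[
\|f\|_p\lesssim\max\big(a^{2\sigma_p},\ R^{\sigma_p}a^{1/p'-2\sigma_p}\big).
\]
Choose $a=R^{\sigma_p/(4\sigma_p-1/p')}$, which is at most $R^{1/3}$ because $\kappa_p\ge0$. This proves Part 4 and completes the proof of Theorem \ref{T4}.

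\medskip
The exact critical order remains open on the sphere and the elliptic paraboloid. So does the case of equality in \eqref{range}. For indefinite surfaces in odd dimensions $n\ge5$, it is natural to ask whether the upper bound $\sigma_p/2$ in Part 2 is attained, as it is for the saddle.

\end{document}
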